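\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\subexp}{2^{O(\sqrt{k}\log k)}\cdot n^{O(1)}}
\newcommand{\editing}{$\C$-\textsc{Editing}}

\title{Subexponential parameterized algorithms for editing\\ to classes of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Feedback Arc Set} in tournaments, \textsc{Threshold Editing}, $p$-\textsc{Cluster Editing} and low-rank approximation of binary matrices can all be solved in time subexponential in the number $k$ of modifications, each by an argument of its own. We prove one theorem that covers all of them. Let $\C$ be a class of graphs, digraphs or matrices that is definable in counting monadic second-order logic, has bounded clique-width, and avoids one simple pattern, a large \emph{homogeneous matching}. Then editing to $\C$ can be solved in $\subexp$ time. Tournaments never contain the pattern, so for them definability and bounded clique-width suffice. We also prove a converse. If a hereditary graph class of bounded clique-width is closed under blow-ups and contains arbitrarily large homogeneous matchings, then editing to it has no $2^{O(k^{1-\varepsilon})}\cdot n^{O(1)}$ algorithm under the Satisfiability Hypothesis. For definable classes of this kind we thus obtain a dichotomy: the exponent is either at most $k^{1/2+o(1)}$ or at least $k^{1-o(1)}$.
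\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{editing problem} for a class $\C$ of graphs or digraphs, we are given an $n$-vertex instance and an integer $k$, and we ask whether modifying at most $k$ pairs of vertices can produce a member of $\C$. For example, editing to transitive tournaments is \textsc{Feedback Arc Set} in tournaments (\textsc{FAST}), and editing to disjoint unions of cliques is \textsc{Cluster Editing}. Crespelle, Drange, Fomin, and Golovach~\cite{survey} survey the area.

Fixed-parameter tractability of such problems is explained by general theorems. If $\C$ has finitely many forbidden induced subgraphs, then Cai's algorithm~\cite{cai} runs in $2^{O(k)}\cdot n^{O(1)}$ time. If $\C$ has bounded clique-width and is definable in counting monadic second-order logic (CMSO), then one can apply the theorem of Courcelle, Makowsky, and Rotics~\cite{cmr}, with a much worse dependence on $k$.

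For a short list of classes, algorithms with running time $\subexp$ or better are known. Alon, Lokshtanov, and Saurabh~\cite{als} found one for \textsc{FAST}, and faster ones followed~\cite{feige,ks,fp}. The list now includes editing to $p$ cliques~\cite{cluster}, to $p$ bicliques or stars~\cite{bicluster}, to a clique plus isolated vertices~\cite{dm}, to threshold and chain graphs~\cite{threshold}, and to graphs and binary matrices of bounded rank~\cite{mms,lowrank}. A parallel line of work treats problems where edges may only be added~\cite{fv,completion}. Each of these algorithms is tailored to its target class. Fomin and Pilipczuk~\cite{fp}, building on~\cite{cluster}, proposed a common strategy: show that a positive instance has only subexponentially many relevant cuts, list them, and run a dynamic program on the list. They carried it out for \textsc{FAST} and two layout problems in semi-complete digraphs, and expressed the hope that it would apply more widely.

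Many other editing problems resist such algorithms~\cite{ku,tpe,ass}. Their lower bounds were stated under the Exponential Time Hypothesis, whose refutation was announced in 2026, and \textsc{Cluster Editing} now has a $2^{o(k)}\cdot n^{O(1)}$ algorithm~\cite{firbas}. However, reductions of linear size still exclude the exponent $k^{1-\varepsilon}$ under the older Satisfiability Hypothesis (SH)~\cite{sh,mit}. So the gap between exponents near $\sqrt k$ and exponents near $k$ remains. Apart from the case of a single forbidden induced subgraph~\cite{ass}, we know of no general criterion that tells on which side a class falls.

\paragraph{Our results and techniques.}
We give such a criterion for classes of bounded clique-width. A \emph{homogeneous matching} in a graph is a clique or an independent set $a_1,\ldots,a_t$ together with vertices $b_1,\ldots,b_t$, such that the edges between the two sets form a perfect matching or its bipartite complement. The definition extends naturally to digraphs and matrices.

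Our main result, Theorem~\ref{thm:main}, is that editing to \emph{every} CMSO-definable class of bounded clique-width without large homogeneous matchings can be solved in $\subexp$ time. The class need not be hereditary, and the theorem also applies when only additions or only deletions are allowed. It covers all the editing problems listed above, for fixed $p$ and fixed rank. It also covers every hereditary class of bounded lettericity and every definable class of tournaments of bounded clique-width. For instance, it finds the fewest arc reversals that make a tournament locally transitive, or free of a fixed topological minor.

Our second result, Theorem~\ref{thm:lower}, shows that homogeneous matchings are the real obstacle. Suppose that a hereditary graph class of bounded clique-width is closed under blow-ups and contains arbitrarily large homogeneous matchings. Then a single reduction excludes $2^{O(k^{1-\varepsilon})}\cdot n^{O(1)}$ time under SH, and also excludes an approximation scheme unless $\mathrm{P}=\mathrm{NP}$. It applies, for example, to distance-hereditary graphs and to graphs of rank-width at most $w$. Together the two results give a dichotomy (Theorem~\ref{thm:dichotomy}).

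The algorithm follows the strategy of~\cite{cluster,fp}, applied to the cuts in a clique-width decomposition of the unknown solution. Its combinatorial core is that, without large homogeneous matchings, every such cut is determined, up to twins, by the neighbourhoods of a constant number of vertices. From this we derive that the cut can be recovered from the input and $O(\log n+\sqrt k\log k)$ bits of advice. A second difficulty is that the cost of a partial solution depends on the way it is later attached to the rest, and there are too many such ways to list. We show that a subexponential family of price lists is enough to compare partial solutions.

Several ingredients have earlier sources. Separating the vertices with more than $\sqrt k$ modifications from the others is standard in this area; see, e.g.,~\cite{threshold}. Grohe and Neuen~\cite{gn} describe cuts of small rank by a few vertices, up to a choice of connected components. Combining linear programming duality with $\varepsilon$-nets goes back, in the setting of tournaments, to Alon et al.~\cite{majority}.

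We do not improve the running time for the individual problems listed above; for several of them, including \textsc{FAST}, the specialized algorithms are faster. The degree of our polynomial depends on the class. The known algorithms for completion to chordal, split and trivially perfect graphs are not special cases of our theorem.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the problem and collects standard tools. Section~\ref{sec:cuts} contains the combinatorial lemmata on cuts, which Section~\ref{sec:alg} turns into the algorithm. Section~\ref{sec:lower} proves the lower bound and the dichotomy, and Section~\ref{sec:concl} discusses the assumptions and open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\ldots,r\}$. Fix a finite alphabet $\Sigma$ with an involution $\sigma\mapsto\bar\sigma$. A \emph{$\Sigma$-graph} $G$ on a vertex set $V$ assigns a symbol $G(u,v)\in\Sigma$ to every ordered pair of distinct vertices, so that $G(v,u)=\overline{G(u,v)}$. Graphs use the symbols $0,1$, both fixed by the involution. Tournaments use two symbols that it exchanges, and digraphs use four symbols. A matrix is a $\Sigma$-graph on its rows and columns, with special symbols for row--row and column--column pairs. For $v\notin A\subseteq V$, the \emph{row of $v$ on $A$} is the function $w\mapsto G(v,w)$ with domain $A$.

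CMSO formulas may test the symbol of a pair, quantify over vertices and vertex sets, and test the size of a set modulo a constant. A class is \emph{CMSO-definable} if it consists of all $\Sigma$-graphs that satisfy some sentence.

\subsection{\textsc{Editing}}

Fix costs $c(\sigma,\tau)\in\{0,1,2,\ldots\}\cup\{\infty\}$ for $\sigma,\tau\in\Sigma$, such that $c(\bar\sigma,\bar\tau)=c(\sigma,\tau)$, and $c(\sigma,\tau)=0$ exactly when $\sigma=\tau$. For $\Sigma$-graphs $G,H$ on the same vertex set let
$\cost(G,H)=\sum_{\{u,v\}}c(G(u,v),H(u,v))$.
Infinite costs forbid operations, so deletion and completion problems are included.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\editing\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A $\Sigma$-graph $G$ on a set $V$ of $n$ vertices, an integer $k$\\
\textbf{Question:} Is there $H\in\C$ on $V$ with $\cost(G,H)\le k$?
\end{minipage}}
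\medskip

Any $H\in\C$ on $V$ is called a \emph{solution}. A pair is \emph{modified} if $G$ and $H$ differ on it, and a vertex is \emph{untouched} if it lies in no modified pair. A solution of cost at most $k$ has at most $k$ modified pairs. Our algorithm finds an optimal solution whenever its cost is at most $k$, so we may assume $k\ge2$. We fix a linear order on $V$.

\subsection{Clique-width}

\begin{definition}
A \emph{cut} of a $\Sigma$-graph $H$ is a partition $(X,Y)$ of its vertices; we identify it with $X$. Its \emph{parts} are the maximal subsets of $X$ whose vertices have the same row on $Y$, and the maximal subsets of $Y$ whose vertices have the same row on $X$. The cut has \emph{order} at most $r$ if each side has at most $r$ parts.

A \emph{decomposition} of $H$ is a rooted binary tree whose leaves are the vertices of $H$. We identify each node with the set of leaves below it. The decomposition has \emph{width} at most $r$ if all its nodes are cuts of order at most $r$. The width of $H$ is the least width of a decomposition.
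\end{definition}

Note that $H(x,y)$ is constant when $x$ ranges over a part of $X$ and $y$ over a part of $Y$. Passing to an induced subgraph does not increase the width.

A \emph{labelled} $\Sigma$-graph is a pair $(P,\lambda)$ with $\lambda\colon V(P)\to[r]$. An \emph{operation} is given by maps $M\colon[r]^2\to\Sigma$ and $g_1,g_2\colon[r]\to[r]$. It takes the disjoint union of $(P_1,\lambda_1)$ and $(P_2,\lambda_2)$, gives each pair $(u,v)\in V(P_1)\times V(P_2)$ the symbol $M(\lambda_1(u),\lambda_2(v))$, and applies $g_i$ to the labels of $P_i$. An \emph{expression} builds a $\Sigma$-graph from labelled single vertices by operations.

A decomposition of width at most $r$ yields an expression with the same tree: at each node $X$, label the vertices by their parts in $X$. Conversely, the tree of an expression has width at most $|\Sigma|^r$. These are the expressions of Wanke~\cite{wanke}, so a class of graphs or digraphs has bounded width if and only if it has bounded clique-width~\cite{ce}. For other alphabets we take this as the definition of bounded clique-width.

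\begin{lemma}[\cite{cmr,ce}]\label{lem:types}
For every CMSO sentence $\varphi$ and every $r$, one can assign to each labelled $\Sigma$-graph a \emph{type} from a finite set, invariantly under isomorphism, with the following properties. The type of the result of an operation depends only on the operation and on the types of its arguments. The type of $(P,\lambda)$ determines whether $P$ satisfies $\varphi$.
\end{lemma}

The next fact is also well known, and we include its short proof.

\begin{lemma}\label{lem:rows}
If $H$ has width at most $r$ and $A\subseteq V(H)$, then the vertices outside $A$ have at most $2r^2|A|+1$ distinct rows on $A$.
\end{lemma}
\begin{proof}
Assume $A\neq\emptyset$ and fix a decomposition of width at most $r$. The nonempty intersections of its nodes with $A$ form a laminar family, so there are fewer than $2|A|$ of them. For $v\notin A$, take the largest node that contains $v$ and avoids $A$, and let $T\ne\emptyset$ be the intersection of its sibling with $A$. Let $X'$ and $X''$ be the smallest and the largest node whose intersection with $A$ is $T$. Then $v\in X''\setminus X'$, $T\subseteq X'$, and $A\setminus T$ avoids $X''$. So, given $T$, there are at most $r$ possible rows of $v$ on $T$ and at most $r$ on $A\setminus T$.
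\end{proof}

\subsection{Twins}

Vertices $u,v$ are \emph{twins} in $H$ if exchanging them is an automorphism, that is, $H(u,v)=H(v,u)$ and $H(u,w)=H(v,w)$ for all $w\ne u,v$. This is an equivalence relation. Every permutation of a set of pairwise twins is an automorphism, and all pairs in such a set have the same symbol. In the next lemma, and until the end of Section~\ref{sec:alg}, the constants hidden in $O(\cdot)$ may depend on $\Sigma$ and $\C$.

\begin{lemma}\label{lem:twins}
Let $\C$ be CMSO-definable. In polynomial time, \editing{} can be reduced, without changing $k$ or increasing $n$, to instances where every twin class of every solution of cost at most $k$ has $O(k)$ vertices. We call such instances \emph{reduced}.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:types} with $r\geq|\Sigma|$. For $\sigma=\bar\sigma$, let $K_j^\sigma$ have $j$ vertices, all with label $1$, and the symbol $\sigma$ on all pairs. Since $K_{j+1}^\sigma$ arises from $K_j^\sigma$ and $K_1^\sigma$ by a fixed operation, there are $L\ge2$ and $p\ge1$ such that $K_j^\sigma$ and $K_{j+p}^\sigma$ have the same type for all $\sigma$ and all $j\ge L$. If $S$ is a proper subset of $V(H)$ consisting of pairwise twins, then $H$ arises by one operation from $K^\sigma_{|S|}$ and $H-S$, where each vertex of $H-S$ is labelled by its symbol towards $S$. Hence adding $p$ further twins to a set of at least $L$ twins does not affect membership in $\C$.

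As long as $G$ has a twin class $Q$ with at least $2k+L+p$ vertices, we delete $p$ of them. In a solution of cost at most $k$, all but at most $2k$ vertices of $Q$ are untouched, and these remain twins. By symmetry we may assume that the deleted vertices are among them, and then deleting them gives a solution of the smaller instance with the same cost. Conversely, a solution of cost at most $k$ for the smaller instance has at least $L$ untouched vertices in $Q$, and we can put the deleted vertices back as their twins at no cost.

Finally, untouched twins in a solution are twins in $G$. So at the end, twin classes of solutions of cost at most $k$ have fewer than $4k+L+p$ vertices.
\end{proof}

\section{Cuts in the absence of homogeneous matchings}\label{sec:cuts}

We first study the cuts of a member of $\C$. We then show how to find them when only a perturbed copy of it is given, and how to account for the modified pairs that cross them.

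\subsection{Definitions}

\begin{definition}
A \emph{homogeneous matching} of size $t$ in a $\Sigma$-graph $H$ consists of $2t$ distinct vertices $a_1,\ldots,a_t,b_1,\ldots,b_t$ for which there are $\sigma,\tau\in\Sigma$ with
\[
H(a_i,a_j)=\sigma\ \text{ and }\ H(a_i,b_j)=\tau\quad\text{for all } i\ne j,
\qquad H(a_i,b_i)\ne\tau\quad\text{for all } i.
\]
\end{definition}

For $t\ge2$ this forces $\sigma=\bar\sigma$, so a tournament has no homogeneous matching of size $2$.

Throughout this section we fix constants $r\ge|\Sigma|$ and $t\ge2$. A $\Sigma$-graph is \emph{tame} if it has width at most $r$ and no homogeneous matching of size $t$. Induced subgraphs of tame $\Sigma$-graphs are tame. We assume that all members of $\C$ are tame, and we write $s=\lceil\sqrt k\rceil$.

\subsection{Cuts of a tame graph}

We use the $\varepsilon$-net theorem~\cite{hw} in the following form. If a finite family of nonempty sets has VC-dimension at most $d$ and a fractional hitting set of weight $\mu$, then it has a hitting set whose size is bounded in terms of $d$ and $\mu$. The next lemma is the combinatorial core of the algorithm.

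\begin{lemma}\label{lem:landmarks}
Let $(X,Y)$ be a cut of order at most $r$ in a tame $\Sigma$-graph $H$. There is a set $R$ of $O(1)$ vertices such that any $x\in X\setminus R$ and $y\in Y\setminus R$ with the same row on $R$ are twins.
\end{lemma}
\begin{proof}
Call $(x,y)\in X\times Y$ \emph{relevant} if $x$ and $y$ are not twins, and put
\[
D(x,y)=\{x,y\}\cup\{w\ne x,y : H(x,w)\ne H(y,w)\}.
\]
It suffices to hit the sets $D(x,y)$ of all relevant pairs with $O(1)$ vertices.

The intersection of $D(x,y)$ with a set $A$ is determined if we know, for each of $x$ and $y$, either which element of $A$ it is or its row on $A$. By Lemma~\ref{lem:rows} there are $O(|A|^2+1)$ such intersections, so our family has VC-dimension $O(1)$. Let $\mu$ be the minimum weight of a fractional hitting set, and let $m=2r^3t$. It remains to show that $\mu\le3m^2$.

Suppose otherwise. By linear programming duality, there is a probability distribution on relevant pairs such that each vertex lies in $D(x,y)$ with probability at most $1/\mu$. For each relevant pair fix a vertex $w(x,y)\in D(x,y)\setminus\{x,y\}$; if there is none, put $w(x,y)=x$. Draw $m$ pairs $(x_i,y_i)$ independently, and let $w_i=w(x_i,y_i)$. By the union bound, with positive probability
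\begin{equation}\label{eq:apart}
x_i,y_i,w_i\notin D(x_j,y_j)\qquad\text{for all } i\ne j.
\end{equation}
Fix such an outcome; the triples are then pairwise disjoint. By the pigeonhole principle we can keep $t$ indices such that all $x_i$ lie in one part of the cut, all $y_i$ lie in one part, and all $w_i$ lie in one part.

Let $\sigma$ be the common value of $H(x_i,y_j)$. For $i\ne j$, property~\eqref{eq:apart} gives
\[
H(x_i,x_j)=H(x_i,y_j)=\sigma\qquad\text{and}\qquad H(y_i,y_j)=H(x_i,y_j)=\sigma .
\]
In particular $\sigma=\bar\sigma$, so $H(x_i,y_i)=H(y_i,x_i)$. As $x_i$ and $y_i$ are not twins, it follows that $w_i\ne x_i,y_i$ and $H(x_i,w_i)\ne H(y_i,w_i)$.

Assume that the vertices $w_i$ lie in $X$, and let $\tau$ be the common value of $H(y_i,w_j)$. Then $H(x_i,w_i)\ne\tau$, while~\eqref{eq:apart} gives $H(x_i,w_j)=\tau$ for $i\ne j$. So the vertices $x_i$ and $w_i$ form a homogeneous matching of size $t$. If the $w_i$ lie in $Y$, the same argument applies to the vertices $y_i$ and $w_i$. Both cases contradict tameness.
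\end{proof}

A cut that splits no twin class is thus determined by $R$, the sides of its vertices, and one side for each possible row on $R$. So a tame $\Sigma$-graph has only $n^{O(1)}$ such cuts of order at most $r$. We also need to know that few vertices look alike.

\begin{lemma}\label{lem:balls}
Let $H$ be a tame $\Sigma$-graph on $V$, let $z\colon V\to\Sigma$, and let $\rho\ge1$. For $v\in V$ put $D_v=\{w\ne v: H(v,w)\ne z(w)\}$. Then the set $B=\{v:|D_v|\le\rho\}$ meets $O(\rho^2)$ twin classes of $H$.
\end{lemma}
\begin{proof}
Let $A=\bigcup_{v\in B}D_v$, and take a minimal $B'\subseteq B$ with $\bigcup_{v\in B'}D_v=A$. For each $v\in B'$ there is $b_v\in D_v$ that lies in no $D_u$ with $u\in B'\setminus\{v\}$. The digraph on $B'$ with an arc $(u,v)$ whenever $v\in D_u$ has outdegrees at most $\rho$, so it has an independent set of size at least $|B'|/(2\rho+1)$. Take a subset $I$ of this set, containing at least a $1/|\Sigma|^2$ fraction of it, on which $z(v)=\sigma$ and $z(b_v)=\tau$ are constant.

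By independence no $b_v$ with $v\in I$ lies in $I$. For distinct $u,v\in I$ we have $H(u,v)=\sigma$, $H(u,b_v)=\tau$ and $H(v,b_v)\ne\tau$. Hence $|I|<t$, which gives $|B'|=O(\rho)$ and $|A|=O(\rho^2)$.

Two vertices $u,v\in B\setminus A$ with $z(u)=z(v)$ and the same row on $A$ are twins, because outside $A$ both rows agree with $z$. The claim now follows from Lemma~\ref{lem:rows}.
\end{proof}

\subsection{Cuts of an optimal solution}

\begin{lemma}\label{lem:family}
Given a reduced instance $(G,k)$, in $\subexp$ time one can compute a family $\X$ of subsets of $V$ with the following property. If the optimum is at most $k$, then some optimal solution has a decomposition of width at most $r$ with all nodes in $\X$.
\end{lemma}
\begin{proof}
We begin by choosing the solution. Take an optimal solution $H$, number its twin classes, and let $\iota(v)$ be the number of the class of $v$. For a permutation $\pi$ of $V$, define $H^\pi(u,v)=H(\pi(u),\pi(v))$. This is again a solution, and its twin classes are numbered by $\iota\circ\pi$. Replacing $(H,\iota)$ by a suitable $(H^\pi,\iota\circ\pi)$, we may assume:
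\begin{itemize}
\item[($*$)] if $H^\pi$ is optimal, then $(\iota(\pi(v)))_{v\in V}$ is not lexicographically smaller than $(\iota(v))_{v\in V}$.
\end{itemize}

Call a cut of $H$ \emph{regular} if it has order at most $r$ and splits no twin class. Every twin class is regular, since any set of pairwise twins is a cut of order at most $|\Sigma|$. Choose one vertex in each twin class and take a decomposition of width at most $r$ of the subgraph they induce. Replace each leaf by a tree that adds the vertices of its twin class one at a time, in the order of $V$. We obtain a decomposition of $H$ of width at most $r$ in which every node is a regular cut, an initial segment of a regular cut, or a singleton.

We describe a polynomial-time decoder that recovers any regular cut $(X,Y)$ from $(G,k)$ and a code of $O(\log n+s\log k)$ bits. This proves the lemma: we run the decoder on all strings of this length, ignore the malformed ones, and let $\X$ consist of all outputs, their initial segments, and all singletons. The decoder first finds a set $X_0$ close to $X$ (Steps 1 and 2) and then corrects it (Step 3).

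\medskip
\noindent\emph{Step 1: cells.}
Let $Z$ be the set of vertices that lie in more than $s$ modified pairs, so $|Z|\le2s$. Apply Lemma~\ref{lem:landmarks} to $H-Z$ and the cut $(X\setminus Z,Y\setminus Z)$, obtaining a set $R$. Let $W$ consist of $Z$, of $R$, and of all vertices that form a modified pair with a vertex of $R$. Since $R$ avoids $Z$, we have $|W|=O(s)$.

Partition $V\setminus R$ into $O(1)$ \emph{cells} according to the rows on $R$ in $G$. For vertices outside $W$ these are also their rows in $H$. A cell $C$ is \emph{mixed} if $C\setminus W$ meets both $X$ and $Y$. The code lists the vertices of $R$ with their sides, says which cells are mixed, and for every other cell $C$ gives a side containing $C\setminus W$. This takes $O(\log n)$ bits.

\medskip
\noindent\emph{Step 2: mixed cells.}
Let $C$ be a mixed cell and let $C'=C\setminus W$. By the choice of $R$ and transitivity, the vertices of $C'$ are pairwise twins in $H-Z$. Hence two of them are twins in $H$ exactly when they have the same row on $Z$ in $H$. Let $P_1,\ldots,P_q$ be the nonempty intersections of $C'$ with twin classes of $H$, in increasing order of $\iota$, and let $h_j$ be the row on $Z$ that the vertices of $P_j$ have in $H$. Lemma~\ref{lem:rows} gives $q=O(s)$. As the instance is reduced, $|C|=O(sk)$.

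Fix an ordering of $Z$. The code contains the following data, in $O(s\log k)$ bits.
\begin{enumerate}
\item[(a)] The $O(s)$ elements of $C\cap W$, each given by its position in $C$. The decoder now knows $C'$.
\item[(b)] For each vertex of $Z$, its row on $C'$ in $G$. By Lemma~\ref{lem:rows} applied to $H$, the untouched vertices outside $C'$ have $O(|C'|)$ distinct rows on $C'$, and there are at most $2k$ other vertices. The decoder can list all these rows, so one of them is specified by $O(\log k)$ bits. The vertices of $Z$ themselves are not named.
\item[(c)] The rows $h_1,\ldots,h_q$. They can be read from the subgraph of $H$ induced by $Z$ and one vertex from each $P_j$. This subgraph has $O(s)$ vertices and width at most $r$, so it is given by an expression of $O(s\log k)$ bits.
\item[(d)] The size of each $P_j$ and the side that contains it. There is such a side because the cut is regular.
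\end{enumerate}
The decoder considers the maps $g\colon C'\to[q]$ with $|g^{-1}(j)|=|P_j|$ for all $j$. It finds the lexicographically first one among those that minimize
\[
\sum_{v\in C'}\ \sum_{w\in Z}c\bigl(G(v,w),h_{g(v)}(w)\bigr).
\]
This takes polynomially many minimum-cost bipartite matching computations.

We claim that the result is the map $g^*$ that sends each $P_j$ to $j$. Every map $g$ under consideration equals $g^*\circ\pi$ for a permutation $\pi$ of $C'$, which we extend by the identity. Since $\pi$ induces an automorphism of $H-Z$, the solution $H^\pi$ differs from $H$ only between $C'$ and $Z$, where $H^\pi(v,w)=h_{g(v)}(w)$. So $g^*$ minimizes the sum because $H$ is optimal, and it is the first minimizer by~($*$).

The decoder has now learned the sides of all vertices of $C'$. After treating all mixed cells, it has a partition $(X_0,Y_0)$ of $V$ that agrees with $(X,Y)$ outside $W$.

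\medskip
\noindent\emph{Step 3: correction.}
The code names one \emph{representative} in each part of the cut $(X,Y)$ of $H$, together with its side, and gives the number $\rho=|W|+k$. Say that $v$ \emph{resembles $X$} if, for some representative $x\in X$, at most $\rho$ vertices $w\in Y_0\setminus\{v,x\}$ satisfy $G(v,w)\ne G(x,w)$. Define \emph{resembling $Y$} symmetrically. The decoder can test both properties.

Every vertex resembles its own side. Indeed, if $x$ represents the part of $v\in X$, then a disagreement at $w\in Y_0$ requires that $w\in W$, or that one of the pairs $vw$, $xw$ is modified. Hence the decoder knows the side of every vertex outside the set $U$ of vertices that resemble both sides.

We show that $U$ is small. Fix representatives $x\in X$ and $y\in Y$. Put $z(w)=G(x,w)$ for $w\in Y_0\setminus\{x\}$ and $z(w)=G(y,w)$ for $w\in X_0\setminus\{y\}$, and define $z$ arbitrarily on the at most two remaining vertices. If $v$ resembles both sides through $x$ and $y$, then its row in $H$ differs from $z$ in at most $2\rho+2+k=O(k)$ places. By Lemma~\ref{lem:balls}, $U$ meets $O(k^2)$ twin classes of $H$, and so $|U|=O(k^3)$.

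The code ends with the positions in $U$ of the $O(s)$ vertices of $U$ on which the two partitions disagree. This takes $O(s\log k)$ bits and determines $X$.
\end{proof}

\subsection{The cost of crossing a cut}

Suppose that a labelled $\Sigma$-graph on $X$ is built inside an expression, and let $Y=V\setminus X$. The rest of the expression determines a map $h\colon[r]\times Y\to\Sigma$: a vertex $x\in X$ with label $i$ ends up with the symbol $h(i,y)$ towards $y$. Thus giving the label $i$ to $x$ will eventually cost
\[
c_h(x,i)=\sum_{y\in Y}c\bigl(G(x,y),h(i,y)\bigr).
\]
We do not know $h$, but a small family of substitutes for $c_h$ will suffice.

\begin{definition}
A \emph{price list} for $X$ is a function $f\colon X\times[r]\to\{0,1,2,\ldots\}\cup\{\infty\}$. It is \emph{faithful} to $h$ and $\lambda\colon X\to[r]$ if, for every $x\in X$, the value $f(x,\lambda(x))$ is finite and there is an integer $d(x)$ such that $c_h(x,i)=f(x,i)+d(x)$ whenever $f(x,i)$ is finite.
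\end{definition}

\begin{lemma}\label{lem:prices}
Given $G$, $k$ and $X\subseteq V$, in $\subexp$ time one can compute $2^{O(\sqrt k\log k)}$ price lists such that, for all $h$ and $\lambda$ with $\sum_{x\in X}c_h(x,\lambda(x))\le k$, one of them is faithful to $h$ and $\lambda$.
\end{lemma}
\begin{proof}
Fix such $h$ and $\lambda$. We describe a faithful price list by $O(s\log k)$ bits; as before, we then try all codes.

Call $(x,y)\in X\times Y$ an \emph{error} if $G(x,y)\ne h(\lambda(x),y)$. There are at most $k$ errors. So the $X\times Y$ matrix of $G$ has at most $r+k$ distinct rows and at most $|\Sigma|^r+k$ distinct columns, and the content of any row or column can be specified by $O(\log k)$ bits.

Divide $Y$ into at most $|\Sigma|^r$ groups according to the vector $h(\cdot,y)$. Let $S$ be the union of the groups with at most $s$ vertices. From every other group choose a vertex that lies in at most $k/s\le s$ errors, and let $R$ be the set of chosen vertices. Call $x\in X$ \emph{exceptional} if $(x,y)$ is an error for some $y\in R$. There are $O(s)$ exceptional vertices, and $|S\cup R|=O(s)$.

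If $x$ has the same row on $Y$ as an exceptional vertex, put $f(x,i)=c_h(x,i)$ when this value is at most $k$, and $f(x,i)=\infty$ otherwise. For such $x$ the requirement holds with $d(x)=0$. For every other $x$ put
\[
f(x,i)=
\begin{cases}
\sum_{y\in S}c\bigl(G(x,y),h(i,y)\bigr)&\text{if } h(i,y)=G(x,y)\text{ for all } y\in R,\\
\infty&\text{otherwise.}
\end{cases}
\]
As $x$ is not exceptional, the label $\lambda(x)$ falls into the first case, and so $f(x,\lambda(x))\le k$. For any label $i$ in the first case, $h(i,\cdot)$ and $h(\lambda(x),\cdot)$ agree on $R$, and therefore on all of $Y\setminus S$. So the requirement holds with $d(x)=\sum_{y\in Y\setminus S}c(G(x,y),h(\lambda(x),y))$.

To compute $f$, it suffices to know the column and the vector $h(\cdot,y)$ of each $y$ in $S$ and in $R$, and the row and the $r$ values $f(x,\cdot)$ of each exceptional $x$. Here we use that $c_h(x,i)$ depends on $x$ only through its row. These data take $O(s\log k)$ bits.
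\end{proof}

\section{The algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
Let $\C$ be a CMSO-definable class of $\Sigma$-graphs of bounded clique-width, and suppose that for some $t$ no member of $\C$ has a homogeneous matching of size $t$. There is a deterministic algorithm that, given an $n$-vertex $\Sigma$-graph $G$ and an integer $k$, in time $\subexp$ either finds a cheapest $H\in\C$ with $\cost(G,H)\le k$, or correctly reports that there is none.
\end{theorem}
\begin{proof}
Fix $r\ge|\Sigma|$ bounding the width of the members of $\C$, and take the types of Lemma~\ref{lem:types} for a sentence defining $\C$. We reduce the instance by Lemma~\ref{lem:twins} and compute the family $\X$ of Lemma~\ref{lem:family}.

For every $X\in\X$, in order of increasing size, we compute a table $\T(X)$ of labelled $\Sigma$-graphs on $X$ together with their types. If $X$ is a singleton, the table contains all $r$ labellings. Otherwise we form \emph{candidates}: for every partition of $X$ into nonempty sets $X_1,X_2\in\X$, we apply every operation to every member of $\T(X_1)$ and every member of $\T(X_2)$. Then, for every price list $f$ supplied by Lemma~\ref{lem:prices} and every type that occurs, we put into $\T(X)$ one candidate $(P,\lambda)$ of this type that minimizes
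\begin{equation}\label{eq:score}
\cost(G[X],P)+\sum_{x\in X}f(x,\lambda(x)).
\end{equation}
At the end we take the cheapest member of $\T(V)$ whose type shows that it lies in $\C$. We return it if it exists and has cost at most $k$, and otherwise we give a negative answer.

Each table has $2^{O(\sqrt k\log k)}$ entries, so the running time is as claimed. Whatever we return is a solution of cost at most $k$. It remains to show that if the optimum is at most $k$, then $\T(V)$ contains an optimal solution.

By Lemma~\ref{lem:family}, some optimal solution has an expression with all nodes in $\X$. We shrink this expression from the leaves upwards. We maintain that its value is an optimal solution and that each leaf $X$, no longer necessarily a singleton, carries a member of $\T(X)$. This is true initially.

Consider a node $X$ whose children are both leaves. Its value $(P,\lambda)$ is a candidate for $\T(X)$. Let $Y=V\setminus X$. The rest of the expression determines a $\Sigma$-graph $Q$ on $Y$ and a map $h\colon[r]\times Y\to\Sigma$, such that putting any labelled $\Sigma$-graph $(P',\lambda')$ on $X$ in place of $(P,\lambda)$ gives a result of cost
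\begin{equation}\label{eq:total}
\cost(G[X],P')+\sum_{x\in X}c_h(x,\lambda'(x))+\cost(G[Y],Q).
\end{equation}
For $(P,\lambda)$ this is at most $k$, so one of our price lists $f$ is faithful to $h$ and $\lambda$. Let $(P',\lambda')$ be the entry of $\T(X)$ chosen for $f$ and the type of $(P,\lambda)$. The value of~\eqref{eq:score} is finite for $(P,\lambda)$ and is no larger for $(P',\lambda')$. By faithfulness, \eqref{eq:total} and~\eqref{eq:score} differ by the same constant for both of them. Hence replacing the subexpression at $X$ by a leaf carrying $(P',\lambda')$ does not increase the cost. By Lemma~\ref{lem:types} it preserves the type of the whole expression, so the result is again an optimal solution.

When only the root remains, it carries an optimal solution that belongs to $\T(V)$.
\end{proof}

We now list some applications. Since tournaments have no homogeneous matching of size $2$, the last assumption of the theorem is void for them.

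\begin{corollary}\label{cor:tournaments}
Editing to any CMSO-definable class of tournaments of bounded clique-width can be solved in $\subexp$ time.
\end{corollary}

The input may be any digraph. With transitive tournaments as the target and unit costs, we obtain \textsc{Feedback Arc Set} in semi-complete digraphs. Another example is the class of locally transitive tournaments, which arise from transitive ones by reversing all arcs between a vertex set and its complement. A third is the class of tournaments that exclude a fixed digraph as a topological minor. This class is definable and has bounded pathwidth~\cite{fs}, hence bounded clique-width~\cite{jungles}.

A graph has \emph{lettericity} at most $\ell$ if its vertices can be linearly ordered and given letters from $[\ell]$, so that for $u<v$ the adjacency of $u$ and $v$ depends only on the ordered pair of their letters.

\begin{corollary}\label{cor:letters}
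Editing, deletion and completion to any hereditary graph class of bounded lettericity can be solved in $\subexp$ time.
\end{corollary}
\begin{proof}
Adding the vertices in order gives an expression with $\ell$ labels. By the results of Petkov\v{s}ek~\cite{pet}, the class has finitely many minimal forbidden induced subgraphs, so it is definable. In a homogeneous matching of size $2\ell+1$, some three vertices $a_i<a_j<a_l$ would have the same letter. One of $a_i,a_l$ lies on the same side of $b_j$ as $a_j$ does, and so has the same adjacency to $b_j$, a contradiction.
\end{proof}

This covers threshold graphs, chain graphs, and all hereditary classes with a bounded number of twin classes, such as unions of at most $p$ cliques or bicliques and graphs of bounded rank. Binary matrices of bounded $\mathrm{GF}(2)$-rank or Boolean rank are also definable and have boundedly many twin classes, so Theorem~\ref{thm:main} applies to them directly.

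The square root in Theorem~\ref{thm:main} cannot be replaced by a smaller power. The reduction of Drange et al.~\cite{threshold} from 3-SAT to \textsc{Threshold Editing} has $k$ quadratic in the size of the formula, so under SH it excludes the exponent $k^{1/2-\varepsilon}$.

\section{The lower bound}\label{sec:lower}

In this section we consider undirected graphs and unit costs. We use SH in the following equivalent form~\cite{mit}: for no $\varepsilon>0$ can satisfiability of 3-CNF formulas of size $m$ be decided in $2^{O(m^{1-\varepsilon})}$ time.

\begin{definition}
A graph class $\C$ is \emph{closed under blow-ups} if, for every $H\in\C$ and every $b$, each vertex of $H$ can be replaced by a clique or an independent set of $b$ twins so that the result is in $\C$. The class has \emph{linear neighbourhood complexity} if, for every $H\in\C$ and every nonempty $A\subseteq V(H)$, the vertices outside $A$ have $O(|A|)$ distinct rows on $A$.
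\end{definition}

By Lemma~\ref{lem:rows}, bounded clique-width implies linear neighbourhood complexity. So does bounded twin-width~\cite{tww}. Our reduction starts from a gap version of \textsc{Exact Cover}.

\begin{lemma}\label{lem:cover}
There are constants $q,\Delta$ and $\gamma>0$, and a polynomial-time algorithm that turns a 3-CNF formula of size $m$ into a family of $q$-element subsets of a universe $U$, with $|U|\le m\log^{O(1)}m$ and every element in at least one and at most $\Delta$ sets, such that the following holds. If the formula is satisfiable, then some subfamily partitions $U$. Otherwise, every subfamily of pairwise disjoint sets leaves at least $\gamma|U|$ elements uncovered.
\end{lemma}
\begin{proof}
By Dinur's PCP theorem~\cite{dinur} and the standard reduction of occurrences~\cite{py}, we may pass to a formula with $M\le m\log^{O(1)}m$ nonempty clauses, in which each variable occurs in at most $D=O(1)$ clauses. It is satisfiable if the original formula is, and otherwise every assignment violates $\Omega(M)$ clauses.

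Create elements $(x,C,0)$ and $(x,C,1)$ for each occurrence of a variable $x$ in a clause $C$. For each variable $x$ and $\beta\in\{0,1\}$, take the set of all $(x,C,\beta)$. For each clause $C$ and each assignment $\alpha$ of its variables that satisfies it, take the set of all $(x,C,1-\alpha(x))$. Give each variable and each clause its own nonempty padding, shared by all its sets, so that all sets have size $q=D+4$. Then $|U|=O(M)$, and we can take $\Delta=8$.

A satisfying assignment yields a partition of $U$. Conversely, a disjoint subfamily contains at most one set for each variable and each clause. Its variable sets define an assignment, which we complete arbitrarily. If a clause and all its variables have a set in the subfamily, then by disjointness the assignment satisfies the clause. So every violated clause has uncovered padding, either of its own or of one of its variables. Each padding is counted at most $D$ times.
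\end{proof}

We now make the sets large while keeping their intersections small. Let $p\ge\Delta$ be a prime. The \emph{points} are the elements of $U\times\mathbb{F}_p^2$, and $N=|U|p^2$ is their number. For each $e\in U$, assign distinct values $j(e,S)\in\mathbb{F}_p$ to the sets $S$ that contain $e$. Each set $S$ gives $p$ disjoint \emph{blocks}
\[
K_{S,i}=\{(e,y,z): e\in S,\ y+j(e,S)z=i\},\qquad i\in\mathbb{F}_p .
\]
Every block has $b=qp$ points, and every point lies in at most $\Delta$ blocks. Blocks of two different sets share exactly one point over each common element of these sets. So distinct blocks share at most $q$ points.

Let $A$ be the $N\times N$ binary matrix with $A(u,v)=1$ exactly when some block contains both $u$ and $v$. Writing $\|\cdot\|$ for the sum of the absolute values of all entries, we have $bN\le\|A\|\le\Delta bN$.

If the formula is satisfiable, then some blocks partition the points. The corresponding matrix $A_0$, which up to reordering is block-diagonal with all-one $b\times b$ blocks, satisfies $A_0\le A$ and
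\begin{equation}\label{eq:yes}
\|A-A_0\|=\|A\|-bN .
\end{equation}
The next two lemmata deal with unsatisfiable formulas. Put $\theta=1/(9q\Delta^2)$ and $\eta=\theta\gamma/2$; these are absolute constants.

\begin{lemma}\label{lem:assign}
Assume that the formula is unsatisfiable. If a partial map $\kappa$ assigns to points blocks that contain them, then $\sum_K|\kappa^{-1}(K)|^2\le(1-\eta)bN$.
\end{lemma}
\begin{proof}
Call a block $K$ \emph{heavy} if $|\kappa^{-1}(K)|\ge(1-\theta)b$, and let $x_S$ be the fraction of the blocks of $S$ that are heavy. Suppose that distinct sets $S,S'$ share an element $e$. Then $x_Sx_{S'}p^2$ points over $e$ lie both in a heavy block of $S$ and in a heavy block of $S'$, and each of them is missed by one of these two blocks. The heavy blocks of one set miss at most $p\theta b=\theta qp^2$ of their points in total. Hence $x_Sx_{S'}\le2\theta q<1/(4\Delta^2)$.

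So the sets with $x_S\ge1/(2\Delta)$ are pairwise disjoint, and they leave at least $\gamma|U|$ elements uncovered. Over each such element, fewer than $p^2/2$ points lie in heavy blocks. Thus at least $\gamma N/2$ points are not assigned to a heavy block. In the sum under consideration, each assigned point $u$ contributes $|\kappa^{-1}(\kappa(u))|\le b$. The sum is therefore at most $bN-\theta b\gamma N/2$.
\end{proof}

A binary matrix is \emph{$\nu$-simple} if, for every $m\ge1$, its restriction to any $m$ columns has at most $\nu m$ distinct rows, and the same holds for its transpose. We use Haussler's packing lemma~\cite{haussler} (see also~\cite{mustafa}): for every $\nu$ there is $\nu'$ such that, in a $\nu$-simple $N\times N$ matrix and for $1\le d\le N$, any set of rows that pairwise differ in more than $d$ positions has size at most $\nu'N/d$.

\begin{lemma}\label{lem:far}
For every $\nu$, the following holds whenever $p$ is large enough in terms of $\nu$. If the formula is unsatisfiable, then every $\nu$-simple $N\times N$ matrix $B$ satisfies
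$\|A-B\|\ge\|A\|-bN+\eta bN/2$.
\end{lemma}
\begin{proof}
We have $\|A-B\|=\|A\|-\Gamma(B)$, where $\Gamma(B)=\sum_{u,v}B(u,v)(2A(u,v)-1)$. So we must show that $\Gamma(B)\le(1-\eta/2)bN$. Put $d=\lfloor\eta b/24\rfloor$ and $\delta=\eta/(24\Delta^2)$.

Take a maximal set of rows of $B$ that pairwise differ in more than $d$ positions, and assign every row to a nearest one. This divides the rows into at most $\nu'N/d$ groups, in each of which any two rows differ in at most $2d$ positions. Divide the columns in the same way. Averaging $B$ over the row groups changes it by at most $2dN$ in the norm $\|\cdot\|$, and so does averaging it over the column groups. As averaging is linear and does not increase the norm, the matrix $\tilde B$ obtained by doing both satisfies $\|B-\tilde B\|\le4dN\le\eta bN/6$.

For a row group $P$ and a column group $Q$, let $a(P,Q)$ be the number of ones of $A$ in $P\times Q$. Call the pair \emph{dense} if $a(P,Q)>|P||Q|/2$. On $P\times Q$ the matrix $\tilde B$ is a constant in $[0,1]$. So this pair contributes at most $a(P,Q)$ to $\Gamma(\tilde B)$ if it is dense, and at most $0$ otherwise. Therefore
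\begin{equation}\label{eq:dense}
\Gamma(B)\le\eta bN/6+\sum_{(P,Q)\text{ dense}}a(P,Q).
\end{equation}

Say that a block $K$ is \emph{significant} for a group $P$ if $|K\cap P|\ge\delta|P|$. A group has at most $\Delta/\delta$ significant blocks. Hence at most $q\Delta^2/\delta^2$ of its points lie in two of them; call these points \emph{crowded}. Let $\kappa(u)$ be a block that contains $u$ and is significant for the row group of $u$, if there is one. Define $\kappa'$ in the same way for the column groups. Each one $(u,v)$ of $A$ in a dense pair $P\times Q$ falls into at least one of three cases.
\begin{itemize}
\item Some block containing $u$ and $v$ is not significant for $P$, or is not significant for $Q$. In $P\times Q$ there are at most $2\Delta\delta|P||Q|\le4\Delta\delta\cdot a(P,Q)$ such ones. In total there are at most $4\Delta\delta\|A\|\le\eta bN/6$.
\item The row $u$ or the column $v$ is crowded. In total there are at most $2(\nu'N/d)(q\Delta^2/\delta^2)\Delta b$ such ones. This is $O(N)$ with a constant independent of $p$, so it is at most $\eta bN/6$ for large $p$.
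\item We have $\kappa(u)=\kappa'(v)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:assign}, the number of such ones is at most $\sum_K|\kappa^{-1}(K)|\,|\kappa'^{-1}(K)|\le(1-\eta)bN$.
\end{itemize}
Substituting these three bounds into~\eqref{eq:dense} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\C$ be a hereditary graph class of linear neighbourhood complexity that is closed under blow-ups and contains arbitrarily large homogeneous matchings. Under SH, \editing{} cannot be solved in $2^{O(k^{1-\varepsilon})}\cdot n^{O(1)}$ time for any $\varepsilon>0$. Moreover, it is NP-hard to approximate within some absolute constant factor greater than $1$.
\end{theorem}
\begin{proof}
Given $\ell\geq 2$, take a very large homogeneous matching in a member of $\C$. By Ramsey's theorem we may assume that the vertices $b_i$, like the vertices $a_i$, form a clique or an independent set. Blow up each $a_i$ and $b_i$ to sets $V_i$ and $V_i'$ of size $\ell$. By the pigeonhole principle, we can keep $\ell$ indices such that the sets $V_i$ are all cliques or all independent, and likewise the sets $V_i'$. Only finitely many configurations are possible, so one of them occurs for infinitely many $\ell$. Since $\C$ is hereditary, at least one of the following holds.
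\begin{enumerate}
\item[(1)] One of $\bigcup_iV_i$ and $\bigcup_iV_i'$ is neither a clique nor an independent set. Then $\C$ contains all disjoint unions of cliques, or all their complements.
\item[(2)] Each of $\bigcup_iV_i$ and $\bigcup_iV_i'$ is a clique or an independent set. Then $\C$ contains every graph that has two sides of these kinds and whose biadjacency matrix is block-diagonal with all-one blocks, or it contains every such graph with the complementary biadjacency matrix.
\end{enumerate}

There is a constant $\nu$ such that all adjacency matrices of members of $\C$, with arbitrary diagonal, are $\nu$-simple. So are their submatrices and the complements of these. Fix $p$ as in Lemma~\ref{lem:far}, and construct the matrix $A$ from a given formula of size $m$.

In case (2), let $G$ have two sides of $N$ vertices each, of the required kinds, and let its biadjacency matrix be $A$ or the complement of $A$, as appropriate. Put $k=\|A\|-bN$. If the formula is satisfiable, then~\eqref{eq:yes} gives a solution of cost $k$. Otherwise, Lemma~\ref{lem:far} shows that every solution costs at least $k+\eta bN/2$, even if we count only the pairs between the sides.

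In case (1), let $G$ be the graph on the points whose adjacency matrix, off the diagonal, is $A$ or its complement. Put $k=\lfloor(\|A\|-bN)/2\rfloor$. We apply the same argument to the adjacency matrix of a solution, complemented if necessary and with ones on the diagonal. Each modified pair now accounts for two entries, so the optimum is at most $k$ for a satisfiable formula, and at least $k+\eta bN/4$ otherwise.

In both cases the ratio between the two bounds is at least $1+\eta/(2\Delta)$, which proves hardness of approximation. Since $p$ is a constant, both $n$ and $k$ are at most $m\log^{O(1)}m$. An algorithm with exponent $O(k^{1-\varepsilon})$ would therefore contradict SH.
\end{proof}

If $\C$ contains all disjoint unions of cliques, then case (1) applies directly and the intended solution only deletes edges. So both editing and deletion are hard in the sense of Theorem~\ref{thm:lower} for every class of linear neighbourhood complexity that contains these graphs. Examples are cographs, trivially perfect graphs, distance-hereditary graphs, and graphs of rank-width or twin-width at most $w$, for each fixed $w\ge1$. For the first two classes, lower bounds on the running time were known by separate reductions; see~\cite{tpe}.

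Theorems~\ref{thm:main} and~\ref{thm:lower}, with Lemma~\ref{lem:rows}, give the dichotomy.

\begin{theorem}\label{thm:dichotomy}
Let $\C$ be a hereditary, CMSO-definable graph class of bounded clique-width that is closed under blow-ups. If the homogeneous matchings in members of $\C$ have bounded size, then \editing{} can be solved in $\subexp$ time. Otherwise, assuming SH, it cannot be solved in $2^{O(k^{1-\varepsilon})}\cdot n^{O(1)}$ time for any $\varepsilon>0$.
\end{theorem}

\section{Conclusions}\label{sec:concl}

We have shown that the subexponential algorithms for editing to transitive tournaments, threshold graphs, few clusters and matrices of low rank have a common cause. These classes have bounded clique-width and no large homogeneous matchings, and this alone makes the cuts of a solution easy to describe.

The assumptions on width and blow-ups cannot simply be dropped. Tournaments that can be partitioned into two transitive ones form a definable class whose recognition is NP-hard~\cite{chz}, so Theorem~\ref{thm:main} needs a bound on the width. Editing to split graphs~\cite{hs} and editing to forests are both polynomial-time solvable, although both classes contain large homogeneous matchings. The first class lacks linear neighbourhood complexity, and the second is not closed under blow-ups.

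We would like to point out two questions. First, can the degree of the polynomial in Theorem~\ref{thm:main} be made independent of the class? Second, is there a dichotomy for completion problems? Trivially perfect graphs contain large homogeneous matchings, and yet completion to them is subexponential~\cite{completion}. It is natural to ask whether, for the classes of Theorem~\ref{thm:dichotomy}, the only obstacles to completion are the homogeneous matchings in which the pairs $a_ib_i$ are non-edges.

\end{document}
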